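\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\bbZ{\mathbb{Z}}
\def\id{\mathrm{id}}
\def\dd{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\cc{\mathrm{c}}
\def\pc{\mathrm{pc}}
\def\fc{\mathrm{fc}}
\def\BV{\mathrm{BV}}
\def\YM{\mathrm{YM}}
\def\univ{\mathrm{univ}}
\def\Loc{\mathbf{Loc}}
\def\Reg{\mathbf{Reg}}
\def\Ch{\mathbf{Ch}}
\def\Alg{\mathbf{Alg}}
\def\AQFT{\mathbf{AQFT}}
\def\tPFA{\mathbf{tPFA}}
\def\Ord{\mathbf{Ord}}
\def\Tw{\mathbf{Tw}}
\def\Seq{\mathbf{Seq}}
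\def\Adm{\mathbf{Adm}}
\def\CC{\mathbf{C}}
\def\EE{\mathbf{E}}
\def\TT{\mathbf{T}}
\def\XX{\mathbf{X}}
\def\OO{\mathcal{O}}
\def\PP{\mathcal{P}}
\def\AAA{\mathfrak{A}}
\def\BBB{\mathfrak{B}}
\def\FFF{\mathfrak{F}}
\def\III{\mathfrak{I}}
\def\KKK{\mathfrak{K}}
\def\LLL{\mathfrak{L}}
\def\CCR{\mathfrak{CCR}}
\def\later{\trianglerighteq}
\def\sk{\vspace{1mm}}
\newcommand{\und}[1]{\underline{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator*{\colim}{colim}

\title{Existence and uniqueness of homotopy AQFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent It is shown that a free BV theory on the category $\Loc$ of globally hyperbolic spacetimes can be quantized to a nowhere trivial homotopy algebraic quantum field theory (AQFT) if and only if its linear observables satisfy the time-slice axiom. The quantization requires no choices, and it maps by a natural weak equivalence to every quantization obtained from natural retarded/advanced trivializations. In particular, linear quantum Yang-Mills theory is unique on all of $\Loc$, which answers a question of Benini, Bruinsma and Schenkel. Existence and uniqueness are also established beyond free theories: In every symmetric monoidal $\infty$-category, AQFTs and time-orderable prefactorization algebras on $\Loc$ are equivalent once the time-slice axiom is imposed. No additivity hypothesis is needed.
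\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
A locally covariant algebraic quantum field theory (AQFT) \cite{BFV} is a functor from the category $\Loc$ of globally hyperbolic spacetimes to a category of algebras. In a gauge theory these algebras are differential graded, and the time-slice axiom holds only up to quasi-isomorphism. One then speaks of a {\em homotopy AQFT} \cite{BSWhomotopy}. Benini, Bruinsma and Schenkel proved in \cite[Theorem 6.19]{BBS} that Klein-Gordon theory and linear Yang-Mills theory are examples. Their construction depends on a choice of {\em retarded/advanced trivializations}, which take the place of Green's operators. For linear Yang-Mills theory they showed that the choice is immaterial after restriction to the regions of any one spacetime. They left open whether it is immaterial on $\Loc$, see \cite[Remarks 6.11 and 6.21]{BBS}.
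\sk

Both halves of this theorem have been developed further by Benini, Musante and Schenkel. In \cite{BMSgreen} they introduced Green hyperbolic complexes and proved that, on a fixed spacetime, Green's homotopies are unique up to a contractible choice. In \cite{BMSquant} they constructed a homotopy AQFT on $\Loc$ from every free BV theory that is equipped with a natural formally self-adjoint {\em Green's witness}, which is a kind of hyperbolic gauge fixing. Extending work of Gwilliam and Rejzner \cite{GR}, they also identified its time-ordered products with the BV quantization of Costello and Gwilliam \cite{CG}. To our knowledge, this is the most general existence result on $\Loc$ so far, and the uniqueness question has not been answered.
\sk

BV quantization involves no gauge fixing. Existence and uniqueness are therefore tied to a model-independent problem: Does every system of time-ordered products, i.e.\ every {\em time-orderable prefactorization algebra} (tPFA), that satisfies the time-slice axiom come from a unique AQFT? Benini, Perin and Schenkel \cite{BPS} proved this for theories that take values in an ordinary category and are {\em additive}, i.e.\ determined by their values on relatively compact regions. The case of chain complexes, which is the one needed for gauge theory, was left open in \cite{BPS,BMSquant}. Benini, Carmona, Grant-Stuart and Schenkel \cite{BCGS} reduced a variant of it to a localization problem on individual spacetimes, and the equivalence is reported as still open in \cite{ACP}.
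\sk

The aim of this paper is to settle these questions on $\Loc$. We prove the following.
\begin{itemize}
\item[(1)] A free BV theory can be quantized to a nowhere trivial homotopy AQFT on $\Loc$ if and only if its linear observables satisfy the time-slice axiom. In this case there is a choice-free quantization $\AAA^\univ$ by differential graded $\ast$-algebras (Theorem \ref{thm:main}~a)).
\item[(2)] This theory maps by a natural weak equivalence to the quantization determined by any $\Loc$-natural compatible pair of trivializations. Hence the uniqueness statement of \cite{BBS} holds on all of $\Loc$, and for all free BV theories (Theorem \ref{thm:main}~b)).
\item[(3)] In every symmetric monoidal $\infty$-category, passing to time-ordered products is an equivalence between AQFTs and tPFAs on $\Loc$ that satisfy the time-slice axiom (Theorem \ref{thm:comparison}). The theories need not be free or additive, so this strengthens \cite{BPS} already for ordinary categories. It follows that, if involutions are disregarded, the space of {\em all} quantizations in (1) is contractible (Theorem \ref{thm:main}~c)).
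\end{itemize}

We now outline the paper. Section \ref{sec:prelim} fixes notation and states the results that we quote. Section \ref{sec:geometry} contains the geometric observation behind both (1) and (3): The poset of time-ordered tuples of regions whose Cauchy developments contain prescribed regions is contractible. Its proof does not extend Cauchy surfaces from a region to the ambient spacetime, which is the step that required additivity in \cite{BPS}. In Section \ref{sec:Poisson} we show that trivializations exist precisely when the time-slice axiom holds, and that natural ones propagate causally. This yields an explicit $\Loc$-natural homotopy between any two of the associated Poisson structures. In Section \ref{sec:Quantization} we construct $\AAA^\univ$ by adjoining the values of a propagator as central generators. Section \ref{sec:AQFT} contains the main theorems. They rely on the computation of a colimit, which is carried out in Appendix \ref{app:technical}.


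\section{\label{sec:prelim}Preliminaries}

\subsection{\label{subsec:Lorentz}Lorentzian geometry}
The objects of $\Loc$ are the non-empty, possibly disconnected, oriented and time-oriented globally hyperbolic Lorentzian manifolds of a fixed dimension $m\geq 2$. Its morphisms are the isometric embeddings that preserve both orientations and have open and causally convex image. A morphism is {\em Cauchy} if its image contains a Cauchy surface of the target. We tacitly replace $\Loc$ by an equivalent small category. Causal curves are only required to be continuous.
\sk

Fix $M\in\Loc$ and write $J^\pm$ and $I^\pm$ for the causal and chronological future/past in $M$. We use the following standard facts, see \cite{BGP,Geroch,Sanders}.
\begin{itemize}
\item If $U$ is open, so is $J^\pm(U)$. If $K,K'$ are compact and $\Sigma$ is a Cauchy surface, then $J^\pm(K)$ is closed, and $J^+(K)\cap J^-(K')$ and $J^\pm(K)\cap J^\mp(\Sigma)$ are compact.
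\item There is a {\em Cauchy time function}, i.e.\ a continuous $t:M\to\bbR$ that increases strictly from $-\infty$ to $\infty$ along each inextendible causal curve.
\item A closed set $S$ is {\em past/future compact}, i.e.\ lies in $J^\pm(\Sigma)$ for a Cauchy surface $\Sigma$, if and only if $S\cap J^\mp(x)$ is compact for all $x\in M$.
\end{itemize}

A {\em region} is a causally convex open subset of $M$, possibly empty. Regions form a poset $\Reg=\Reg(M)$ under inclusion, and non-empty regions are objects of $\Loc$. A subset $V$ is a {\em future/past set} if $J^\pm(V)=V$. The intersection of an open future set with an open past set is a region. For open $U$, the smallest region containing $U$ is $\hull(U):=J^+(U)\cap J^-(U)$. For open $U,V$ we write
\begin{equation}
U\later V\quad:\Longleftrightarrow\quad J^+(U)\cap V=\emptyset\quad\Longleftrightarrow\quad J^+(U)\cap J^-(V)=\emptyset\quad.
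\end{equation}
This relation is not transitive. In each argument it passes to subsets, unions and hulls. For subsets of a region, it may equally be evaluated in that region or in $M$. We write $U\perp V$ if $U$ and $V$ are causally disjoint, i.e.\ $U\later V$ and $V\later U$. A tuple $(U_1,\dots,U_n)$ is {\em time-ordered} if $U_i\later U_j$ for all $i<j$.
\sk

We call $U\subseteq V$ in $\Reg$ a {\em Cauchy inclusion} if every inextendible causal curve in $M$ that meets $V$ also meets $U$. Then either both regions are empty or $U\to V$ is a Cauchy morphism. Indeed, an inextendible timelike curve in $V$ is the part in $V$ of an inextendible causal curve in $M$. It thus meets $U$ in an inextendible timelike curve of $U$, so every Cauchy surface of $U$ is one of $V$.

\begin{lem}\label{lem:D}
There is a monotone map $D:\Reg\to\Reg$ such that, for all $A,U\in\Reg$, one has $A\subseteq D(U)$ if and only if every inextendible causal curve that meets $A$ also meets $U$. In particular, $U\subseteq D(U)$ is a Cauchy inclusion.
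\end{lem}
\begin{proof}
Let $C$ be the Cauchy development of $U$, i.e.\ the set of points through which every inextendible causal curve meets $U$, and let $D(U)$ be its interior. We only have to recall why $D(U)$ is causally convex. Let $x,z\in C$ and $y\in J^+(x)\cap J^-(z)$. Suppose that an inextendible causal curve through $y$ misses $U$. Following it up to $y$ and continuing through $z$, we find $y\in J^-(U)$. Similarly $y\in J^+(U)$, so $y\in U$, a contradiction. Hence $C$ is causally convex. It therefore contains the open set $\hull(D(U))$, which must equal $D(U)$.
\end{proof}

\subsection{\label{subsec:operads}Homotopy AQFTs and prefactorization algebras}
Chain complexes are homologically graded, tensor products are algebraic, and $\gamma$ denotes the braiding. The Koszul sign rule applies to tensor products of maps and to involutions, so that $(xy)^\ast=(-1)^{|x||y|}y^\ast x^\ast$. The following is \cite[Definition 6.1]{BBS}.

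\begin{defi}\label{def:hAQFT}
A {\em homotopy AQFT} is a functor $\AAA$ from $\Loc$ to differential graded unital $\ast$-algebras over $\bbC$ with two properties.
\begin{itemize}
\item[(i)] {\em Einstein causality:} If $f_1:M_1\to N$ and $f_2:M_2\to N$ have causally disjoint images, then the images of $\AAA(f_1)$ and $\AAA(f_2)$ graded commute.
\item[(ii)] {\em Time-slice axiom:} $\AAA$ sends Cauchy morphisms to quasi-isomorphisms.
\end{itemize}
A {\em natural weak equivalence} is a natural transformation whose components are quasi-isomorphisms.
\end{defi}

Functors from $\Loc$ to unital algebras that satisfy (i) are the algebras over a colored operad $\OO$, see \cite{BSWoperad}. Its colors are the objects of $\Loc$. An operation $(M_i)_{i\in I}\to N$ is a finite family of morphisms $f_i:M_i\to N$ together with an equivalence class of total orders on $I$. Two orders are equivalent if they agree on every pair $i,j$ for which $f_i(M_i)$ and $f_j(M_j)$ are not causally disjoint. Orders compose lexicographically. An operation acts by pushing forward along the $f_i$ and multiplying in the given order.
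\sk

The orders in which $(f_i(M_i))_{i\in I}$ is time-ordered, if there are any, form exactly one equivalence class. The operations given by such classes form a suboperad
\begin{equation}
\Phi\,:\,\PP~\longrightarrow~\OO
\end{equation}
with the same colors and the same unary operations. A $\PP$-algebra is a {\em time-orderable prefactorization algebra} (tPFA) \cite{BPS}, and $\Phi^\ast\AAA$ records the time-ordered products of $\AAA$.
\sk

For a symmetric monoidal $\infty$-category $\TT$, let $\AQFT^W(\TT)\subseteq\Alg_\OO(\TT)$ and $\tPFA^W(\TT)\subseteq\Alg_\PP(\TT)$ be the full subcategories of algebras that send Cauchy morphisms to equivalences. These algebras carry no involution.

\subsection{\label{subsec:colimits}Homotopy colimits}
Colimits are understood in the $\infty$-categorical sense. A category is {\em contractible} if its nerve is weakly contractible. Recall that a natural transformation induces a homotopy of nerves, so that adjoint functors induce homotopy equivalences. We quote four results.
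\begin{itemize}
\item[(H1)] A functor $u:\mathbf{A}\to\mathbf{B}$ is cofinal if the comma category $b/u$ is contractible for all $b\in\mathbf{B}$, and restriction along $u$ then preserves colimits \cite[Theorem 4.1.3.1 and Proposition 4.1.1.8]{HTT}. In particular, right adjoints are cofinal. Consequently, the left Kan extension along a Grothendieck opfibration is given by the colimits over its fibers.

\item[(H2)] Let $\TT$ be cocomplete, with $\otimes$ preserving colimits in each variable. Then $\Phi^\ast:\Alg_\OO(\TT)\to\Alg_\PP(\TT)$ has a left adjoint $\Phi_!$, and
\begin{equation}\label{eqn:Kan}
(\Phi_!\FFF)(M)\,\simeq\,\colim_{((M_i)_{i\in I}\to M)\in\CC_M}~\bigotimes_{i\in I}\FFF(M_i)\quad.
\end{equation}
The objects of $\CC_M$ are the operations of $\OO$ with target $M$. A morphism $c\to c'$ is a map $p:I\to I'$ together with operations $(M_i)_{p(i)=i'}\to M'_{i'}$ of $\PP$, for $i'\in I'$, whose composite with $c'$ is $c$. The unit of the adjunction is the canonical map from the term indexed by $\id_M$. See \cite[Definition 3.1.3.1, Corollary 3.1.3.5, Propositions 3.1.1.15 and 3.1.1.16]{HA}.

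\item[(H3)] For a colored operad in sets, localizing its strict algebras in $\Ch_\bbC$ at the quasi-isomorphisms gives the $\infty$-category of its algebras in the derived $\infty$-category $\mathcal{D}(\bbC)$, see \cite[Theorem 4.1.1]{Hinich}.

\item[(H4)] Let $u:\Omega\to P$ be a map from a topological space to a finite poset. If $u^{-1}(P_{\leq p})$ is open and contractible for all $p\in P$, then $\Omega$ is weakly equivalent to the nerve of $P$, see \cite[Theorems 2 and 6]{McCord}.
\end{itemize}


\section{\label{sec:geometry}Time-ordered tuples of regions}
Fix $M\in\Loc$ and let $\XX_n\subseteq\Reg^n$ be the poset of time-ordered $n$-tuples. We shall deform all such tuples simultaneously into one fixed tuple of time slabs. For $n=2$ and regions containing Cauchy surfaces of $M$, a related zig-zag is used in \cite[Section 3.1]{BPS} to prove a connectedness statement.

\begin{lem}\label{lem:contractible}
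For all regions $A_1,\dots,A_n$, the poset
\begin{equation}
\XX_n(A)\,:=\,\big\{(U_1,\dots,U_n)\in\XX_n~:~A_i\subseteq D(U_i)\text{ for all }i\big\}
\end{equation}
is contractible.
\end{lem}
\begin{proof}
Choose a Cauchy time function $t$ and set $S_i:=\{-i-1<t<-i\}$. The tuple $S=(S_1,\dots,S_n)$ is time-ordered and $D(S_i)=M$, so $S\in\XX_n(A)$. For $U\in\XX_n(A)$ put $F_i:=J^+(U_i)\cup J^+(S_i)$ and define the regions
\begin{equation}
\begin{gathered}
U_i^0:=U_i\quad,\qquad U_i^1:=F_i\cap J^-(U_i)\quad,\qquad U_i^2:=F_i\cap J^-(U_i)\cap J^-(S_i)\quad,\\
U_i^3:=F_i\cap J^-(S_i)\quad,\qquad U_i^4:=S_i\quad.
\end{gathered}
\end{equation}
They depend monotonically on $U_i$ and satisfy
\begin{equation}\label{eqn:zigzag}
U_i^0\,\subseteq\, U_i^1\,\supseteq\, U_i^2\,\subseteq\, U_i^3\,\supseteq\, U_i^4\quad.
\end{equation}
An inextendible causal curve that meets $A_i$ contains a point of $U_i$ and a point of $S_i$. The earlier of the two lies in $U_i^2$. Hence $A_i\subseteq D(U_i^\alpha)$ for all $\alpha$.

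Let $i<j$. We have $J^+(U_i)\cap J^-(U_j)=\emptyset$ and $J^+(S_i)\cap J^-(S_j)=\emptyset$, and also $J^+(U_i^\alpha)\subseteq F_i$ for all $\alpha$. It follows that $U_i^\alpha\later U_j^\beta$ in each of the cases
\begin{equation}\label{eqn:cases}
\beta=2\quad,\qquad\qquad \alpha=0\text{ and }\beta\leq 1\quad,\qquad\qquad \alpha=4\text{ and }\beta\geq 3\quad.
\end{equation}

Now start with the word $(\alpha_1,\dots,\alpha_n)=(0,\dots,0)$. For $j=n,\dots,1$ in turn, change the $j$-th letter to $1$ and then to $2$. Afterwards, for $j=1,\dots,n$ in turn, change the $j$-th letter to $3$ and then to $4$. In each word that occurs, every pair $(\alpha_i,\alpha_j)$ with $i<j$ is covered by \eqref{eqn:cases}. Each word therefore defines a monotone self-map $U\mapsto(U_i^{\alpha_i})_i$ of $\XX_n(A)$. Consecutive maps are comparable by \eqref{eqn:zigzag}, hence homotopic. The first is the identity and the last is constant.
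\end{proof}

\begin{propo}\label{prop:timeordered}
Let $\XX=\XX_{n_1}\times\cdots\times\XX_{n_l}\subseteq\Reg^k$, where $k=n_1+\dots+n_l$. Let $G:\Reg^k\to\TT$ be a functor to a cocomplete $\infty$-category that sends tuples of Cauchy inclusions to equivalences. Then the canonical map $\colim_{\XX}G\to G(M,\dots,M)$ is an equivalence.
\end{propo}
\begin{proof}
Let $D:\XX\to\Reg^k$ act componentwise. The inclusions $U\subseteq D(U)$ give an equivalence $G\vert_\XX\to G\,D$ over $G(M,\dots,M)$. Each comma category $A/D$ is a product of posets as in Lemma \ref{lem:contractible}, so $D$ is cofinal. Since $(M,\dots,M)$ is terminal in $\Reg^k$, the claim follows.
\end{proof}


\section{\label{sec:Poisson}Trivializations and unshifted Poisson structures}

\begin{defi}\label{def:BV}
A {\em free BV theory} $\LLL$ consists of the following data, given naturally in $M\in\Loc$: a $\bbZ$-graded real vector bundle on $M$ of finite total rank, a linear differential operator $\dd$ of degree $-1$ on its sections with $\dd^2=0$, and a graded symmetric fiberwise bilinear form $h$ that pairs degrees adding up to $1$. We write $\LLL(M)$ for the complex of compactly supported sections, the {\em linear observables}, and require that
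\begin{equation}
\Upsilon(\varphi\otimes\psi)\,:=\,\int_M h(\varphi,\psi)\,\mathrm{vol}_M
\end{equation}
satisfies $\Upsilon\,\dd=0$ on $\LLL(M)\otimes\LLL(M)$. We say that $\LLL$ satisfies the {\em time-slice axiom} if extension by zero $f_\ast:\LLL(M)\to\LLL(N)$ is a quasi-isomorphism for every Cauchy morphism $f$.
\end{defi}

For a region $U$ we regard $\LLL(U)$ as a subcomplex of $\LLL(M)$, with $\LLL(\emptyset)=0$. The pairing $\Upsilon$ extends to pairs of sections with compactly overlapping supports. A cutoff argument shows that $\Upsilon\,\dd=0$ remains true for these.

\begin{ex}\label{ex:YM}
The complex of linear observables and the shifted Poisson structure from \cite[Definitions 4.1 and 4.2]{BBS} form a free BV theory, for every natural field complex and action. For linear Yang-Mills theory the complex is
\begin{equation}
\LLL^\YM(M)\,=\,\Big(\Omega^0_\cc(M)\xleftarrow{~-\delta~}\Omega^1_\cc(M)\xleftarrow{~\delta\dd_{\mathrm{dR}}~}\Omega^1_\cc(M)\xleftarrow{~-\dd_{\mathrm{dR}}~}\Omega^0_\cc(M)\Big)\quad,
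\end{equation}
in degrees $-1,0,1,2$. The form $h$ is the Hodge fiber metric between degrees $-1$ and $2$, and its negative between degrees $0$ and $1$. The theories of \cite{BMSquant} are examples too, after regrading and forgetting the Green's witness.
\end{ex}

Let $\LLL_{\pc/\fc}(M)$ be the complex of sections with past/future compact support. As in \cite[Definitions 4.4 and 6.5]{BBS}, a {\em retarded/advanced trivialization} on $M$ is a linear endomorphism $\Lambda^\pm$ of $\LLL_{\pc/\fc}(M)$ of degree $1$ with $\dd\Lambda^\pm+\Lambda^\pm\dd=\id$. A family $(\Lambda^\pm_M)_{M\in\Loc}$ of these is {\em $\Loc$-natural} if
\begin{equation}\label{eqn:natural}
f^\ast\Lambda^\pm_N f_\ast\varphi\,=\,\Lambda^\pm_M\varphi
\end{equation}
for all $f:M\to N$ and $\varphi\in\LLL(M)$. Neither continuity nor causal propagation is assumed.

\subsection{Existence of trivializations}

\begin{propo}\label{prop:timeslice}
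A free BV theory satisfies the time-slice axiom if and only if it has a retarded and an advanced trivialization on every $M\in\Loc$.
\end{propo}
\begin{proof}
Over a field, acyclic complexes are contractible. The second condition thus says that $\LLL_\pc(M)$ and $\LLL_\fc(M)$ are acyclic for all $M$.
\sk

Assume the time-slice axiom. We treat $\LLL_\pc(M)$, the other case being analogous. Choose points $x_1,x_2,\dots$ with $\bigcup_n I^-(x_n)=M$ and set $V_n:=M\setminus\bigcup_{k\leq n}J^-(x_k)$, so that $V_0=M$. These are open future sets, and each contains a level set of a Cauchy time function. Hence $\LLL(V_{n-1})/\LLL(V_n)$ is acyclic.

Given a cycle $s_0\in\LLL_\pc(M)$, we construct $b_n\in\LLL(V_{n-1})$ inductively such that $s_n:=s_{n-1}-\dd b_n$ has support in $V_n$. The set $\supp s_{n-1}\cap J^-(x_n)$ is a compact subset of $V_{n-1}$. Choose $\chi\in C^\infty_\cc(V_{n-1})$ equal to $1$ near it. Then $(1-\chi)s_{n-1}$ has support in $V_n$, so $\chi s_{n-1}$ is a cycle in $\LLL(V_{n-1})/\LLL(V_n)$. Any $b_n$ with $\chi s_{n-1}-\dd b_n\in\LLL(V_n)$ completes the induction step. For $k>n$ the support of $b_k$ misses $J^-(x_n)$. Thus $b:=\sum_n b_n$ is a locally finite sum with past compact support, and $\dd b=s_0$.
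\sk

Conversely, assume that all $\LLL_{\pc/\fc}(M)$ are acyclic, and let $U\subseteq M$ be a region containing a Cauchy surface $\Sigma$. The inclusion factors as $U\subseteq J^-(U)\subseteq M$, where $U$ is a future set in $J^-(U)$ and $J^-(U)$ is a past set in $M$. Exchanging future and past if necessary, we may therefore assume that $U$ is a past set.

If $V$ is an open past set in a spacetime $N$, then a future compact subset $S$ of $V$ is closed and future compact in $N$. Indeed, $S\cap J^+(x)$ is compact for $x\in V$ and empty otherwise, and the interiors of the sets $J^+(x)$ cover $N$. Extension by zero thus gives $\LLL_\fc(V)\subseteq\LLL_\fc(N)$.

Let $\varphi\in\LLL(M)$ with $\dd\varphi\in\LLL(U)$. Choose a relatively compact open set $O\supseteq\supp\varphi$ and put $V:=J^-(O)$. By acyclicity there is $b\in\LLL_\fc(U\cap V)$ with $\dd b=\dd\varphi$, and then $c\in\LLL_\fc(V)$ with $\dd c=\varphi-b$. The closed set $\supp c\setminus U$ lies in $J^-(\overline{O})\cap J^+(\Sigma)$, so it is compact. Choose $\chi\in C^\infty_\cc(M)$ equal to $1$ near it. In the identity
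\begin{equation}
\varphi-\dd(\chi c)\,=\,b+\dd\big((1-\chi)c\big)\quad,
\end{equation}
the left side has compact support and the right side has support in $U$. Hence $\LLL(M)/\LLL(U)$ is acyclic.
\end{proof}

\subsection{Natural trivializations}

\begin{lem}\label{lem:support}
Every $\Loc$-natural retarded/advanced trivialization satisfies $\supp(\Lambda^\pm_M\varphi)\subseteq J^\pm(\supp\varphi)$, for all $\varphi\in\LLL(M)$.
\end{lem}
\begin{proof}
We treat $s:=\Lambda^+_M\varphi$. Let $x\notin J^+(\supp\varphi)$. The region $V:=M\setminus J^-(x)$ contains $\supp\varphi$ and $I^+(x)$, but not $x$. By \eqref{eqn:natural}, $s\vert_V=\Lambda^+_V\varphi$ has past compact support in $V$. Pick $y\in I^+(x)$, so that $\supp(s\vert_V)\cap J^-(y)$ is a compact subset of $V$. If $s(x)\neq 0$, this set would contain points arbitrarily close to $x$ on a timelike curve from $x$ to $y$. It would then contain $x$, which is impossible. So $s$ vanishes outside the closed set $J^+(\supp\varphi)$.
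\end{proof}

For a $\Loc$-natural pair $\Lambda^\pm$ we define natural pairings of degree $0$ on $\LLL\otimes\LLL$ by
\begin{equation}\label{eqn:tau}
r^\pm\,:=\,\Upsilon\,(\id\otimes\Lambda^\pm)\quad,\qquad \tau\,:=\,r^+-r^-\quad.
\end{equation}
From $\Upsilon\,\dd=0$ and $\dd\Lambda^\pm+\Lambda^\pm\dd=\id$ we obtain
\begin{equation}\label{eqn:rd}
r^\pm\,\dd\,=\,\Upsilon\quad,
\end{equation}
so $\tau$ is a chain map. The pair is called {\em compatible} if $\tau\gamma=-\tau$. In the setting of \cite{BBS}, $\tau$ is the unshifted Poisson structure of Definition 4.8 there, since $\Upsilon(\varphi\otimes\psi)=(-1)^{|\varphi|}\langle\varphi,j\psi\rangle$ in the notation of that paper. The next result answers the question in \cite[Remark 6.11]{BBS}.

\begin{propo}\label{prop:homotopy}
Let $\Lambda^\pm$ and $\widetilde\Lambda^\pm$ be $\Loc$-natural compatible pairs with Poisson structures $\tau$ and $\widetilde\tau$. Then
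\begin{equation}
\rho\,:=\,\tfrac12\,\Big(\Upsilon\,(\widetilde\Lambda^-\otimes\Lambda^+)-\Upsilon\,(\Lambda^-\otimes\widetilde\Lambda^+)\Big)\,(\id-\gamma)
\end{equation}
is a $\Loc$-natural graded antisymmetric pairing of degree $1$ with $\widetilde\tau-\tau=\rho\,\dd$.
\end{propo}
\begin{proof}
By Lemma \ref{lem:support}, the integrand of $\Upsilon(\widetilde\Lambda^-\varphi\otimes\Lambda^+\psi)$ is supported in $J^-(\supp\varphi)\cap J^+(\supp\psi)$. This set is compact, and it lies in every region that contains both supports. Hence the integral exists, and it is natural by \eqref{eqn:natural}. The same applies to the second term.

The commutator of $\dd$ with $\widetilde\Lambda^-\otimes\Lambda^+$ is $\id\otimes\Lambda^+-\widetilde\Lambda^-\otimes\id$. Applying $\Upsilon=\Upsilon\gamma$, and arguing likewise for the second term, gives
\begin{equation}
\Upsilon\,(\widetilde\Lambda^-\otimes\Lambda^+)\,\dd\,=\,\widetilde r^{\,-}\gamma-r^+\quad,\qquad
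\Upsilon\,(\Lambda^-\otimes\widetilde\Lambda^+)\,\dd\,=\,r^-\gamma-\widetilde r^{\,+}\quad.
\end{equation}
Since $\gamma(\id-\gamma)=-(\id-\gamma)$, we find $\rho\,\dd=\tfrac12(\widetilde\tau-\tau)(\id-\gamma)=\widetilde\tau-\tau$.
\end{proof}


\section{\label{sec:Quantization}Quantization}
The trivializations provided by Proposition \ref{prop:timeslice} need not be natural, so they cannot be fed into the construction of \cite{BBS}. We get around this by allowing the propagator to take values in a resolution of $\bbR$. An enlargement of the center by a two-dimensional acyclic complex appears in \cite[Appendix A]{BBS}, where it serves to compare homotopic Poisson structures. Our construction may be seen as a universal version of that device.

\subsection{The universal propagator}
Let $\LLL$ be a free BV theory. We define functors $\III$ and $\KKK$ from $\Loc$ to $\Ch_\bbR$ by
\begin{equation}
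\III(M)\,:=\sum_{(U,V)\in\XX_2}\LLL(U)\otimes\LLL(V)~\subseteq~\LLL(M)\otimes\LLL(M)\quad,\qquad \KKK\,:=\,(\LLL\otimes\LLL)\big/\III\quad.
\end{equation}
Time-ordered regions are disjoint, so $\Upsilon$ vanishes on $\III$.

\begin{lem}\label{lem:acyclic}
If $\LLL$ satisfies the time-slice axiom, then $\KKK(M)$ is acyclic for all $M\in\Loc$.
\end{lem}
\begin{proof}
Put $G(U,V):=\LLL(U)\otimes\LLL(V)$. The homotopy colimit of $G$ over $\XX_2$ is the total complex of the bar construction $C_p:=\bigoplus_{x_0\leq\dots\leq x_p}G(x_0)$. By Proposition \ref{prop:timeordered}, the composite $\mathrm{Tot}\,C\to\III(M)\to\LLL(M)\otimes\LLL(M)$ is a quasi-isomorphism. It remains to show that the first map is one. Since $\LLL$ is bounded in degree, it suffices to prove that
\begin{equation}\label{eqn:bar}
\cdots\longrightarrow C_1\longrightarrow C_0\longrightarrow\III(M)\longrightarrow 0
\end{equation}
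is exact. Exactness at $\III(M)$ holds by definition. We regard \eqref{eqn:bar} as a subcomplex of the augmented simplicial chain complex of $\XX_2$ with coefficients in $\LLL(M)\otimes\LLL(M)$.

Write a cycle $z\in C_p$ as a finite sum $\sum_k(\varphi_k\otimes\psi_k)\,\sigma_k$. Here $\sigma_k$ is a simplex with first vertex $(U_k,V_k)$, and $\varphi_k\in\LLL(U_k)$, $\psi_k\in\LLL(V_k)$. Multiplying partitions of unity subordinate to the covers $\{U_k,M\setminus\supp\varphi_k\}$, we obtain a finite partition of unity $(\chi_\alpha)$ such that $\chi_\alpha\varphi_k\neq0$ implies $\supp\chi_\alpha\subseteq U_k$. Choose $(\chi'_\beta)$ in the same way for the $\psi_k$ and $V_k$. Then $z$ is the sum of the cycles $z_{\alpha\beta}:=\sum_k(\chi_\alpha\varphi_k\otimes\chi'_\beta\psi_k)\,\sigma_k$.

For $z_{\alpha\beta}\neq 0$, let $x\in\XX_2$ be the componentwise intersection of the $(U_k,V_k)$ that belong to its non-zero terms. Then $z_{\alpha\beta}$ lies in the augmented chain complex of $\{y\in\XX_2:y\geq x\}$ with coefficients in $G(x)$. This is a subcomplex of \eqref{eqn:bar}, and it is exact because the poset has a least element. So $z_{\alpha\beta}$ is a boundary.
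\end{proof}

\begin{defi}\label{def:propagator}
A {\em propagator} for $\LLL$ is a functor $\BBB$ from $\Loc$ to commutative differential graded $\bbR$-algebras, whose units $\bbR\to\BBB(M)$ are quasi-isomorphisms, together with a natural linear map $\omega:\LLL\otimes\LLL\to\BBB$ of degree $0$ such that
\begin{equation}\label{eqn:propagator}
\omega\vert_\III\,=\,0\quad,\qquad \dd\,\omega\,=\,\omega\,\dd-\Upsilon\cdot 1\quad.
\end{equation}
\end{defi}

\begin{ex}\label{ex:scalar}
A $\Loc$-natural compatible pair $\Lambda^\pm$ defines a propagator with $\BBB=\bbR$ and $\omega:=\tfrac12(r^-+r^+\gamma)$. The two conditions in \eqref{eqn:propagator} follow from Lemma \ref{lem:support} and \eqref{eqn:rd}. Note that $\omega\gamma-\omega=\tfrac12(\tau-\tau\gamma)=\tau$.
\end{ex}

\begin{ex}\label{ex:universal}
Suppose that $\LLL$ satisfies the time-slice axiom. Let $\BBB^\univ:=\Sym\KKK$ as a graded algebra and let $\omega^\univ:\LLL\otimes\LLL\to\KKK\subseteq\BBB^\univ$ be the quotient map. We use the second equation in \eqref{eqn:propagator} to {\em define} a derivation $\dd$ of $\BBB^\univ$. It is well defined because $\III$ is a subcomplex on which $\Upsilon$ vanishes, and it squares to zero because $\Upsilon\,\dd=0$. The filtration by polynomial degree has subquotients $\Sym^n\KKK(M)$, which are acyclic for $n\geq1$ by Lemma \ref{lem:acyclic}. Hence the unit is a quasi-isomorphism, and $(\BBB^\univ,\omega^\univ)$ is a propagator.

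For any other propagator $(\BBB,\omega)$, the rule $\omega^\univ(w)\mapsto\omega(w)$ defines a natural morphism $\BBB^\univ\to\BBB$ of differential graded algebras.
\end{ex}

\subsection{Commutation relations and time-ordered products}
For a propagator $(\BBB,\omega)$, the map $\omega\gamma-\omega:\LLL\otimes\LLL\to\BBB$ is a graded antisymmetric chain map. Let $T_\bbC\LLL(M)$ be the complexified tensor algebra, and let $\AAA_\omega(M)$ be the quotient of $T_\bbC\LLL(M)\otimes_\bbR\BBB(M)$ by the relations
\begin{equation}\label{eqn:CCR}
\varphi\,\psi-(-1)^{|\varphi||\psi|}\,\psi\,\varphi\,=\,\ii\,(\omega\gamma-\omega)(\varphi\otimes\psi)\quad,
\end{equation}
for homogeneous $\varphi,\psi\in\LLL(M)$. The relations are stable under the differential and under the involution that fixes $\LLL(M)$ and $\BBB(M)$. So $\AAA_\omega$ is a functor from $\Loc$ to differential graded $\ast$-algebras. For Example \ref{ex:scalar} it is the functor $\CCR(\LLL,\tau)$ of \cite{BBS}. For Example \ref{ex:universal} we denote it by $\AAA^\univ$.
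\sk

The {\em BV quantization} of $\LLL$ \cite{CG,BMSquant} is the tPFA
\begin{equation}
\FFF_\BV(M)\,:=\,\big(\Sym(\LLL(M)\otimes\bbC)\,,~\dd-\ii\,\Delta_\Upsilon\big)\quad.
\end{equation}
Here, for a graded symmetric pairing $\beta$, we write $\Delta_\beta$ for the second order operator that vanishes on $1$ and on generators and satisfies $\Delta_\beta(\varphi\psi)=\beta(\varphi\otimes\psi)$. The operations of $\PP$ act by extension by zero followed by the commutative product. They are chain maps because $\Upsilon$ vanishes on sections with disjoint supports.
\sk

The following comparison adapts the star product arguments of \cite{FR,GR,BMSquant} to coefficients in $\BBB$.

\begin{propo}\label{prop:BV}
For every propagator $(\BBB,\omega)$, the functor $\AAA_\omega$ satisfies Einstein causality, and there is a weak equivalence of tPFAs $\FFF_\BV\to\Phi^\ast\AAA_\omega$. These weak equivalences commute with the maps $\AAA_\omega\to\AAA_{\omega'}$ induced by morphisms $\BBB\to\BBB'$ that carry $\omega$ to $\omega'$.
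\end{propo}
\begin{proof}
If $U\perp V$, then both $\omega$ and $\omega\gamma$ vanish on $\LLL(U)\otimes\LLL(V)$. Since $\BBB(M)$ is central, this gives Einstein causality.

Next we identify $\AAA_\omega(M)$ with the complex $\FFF_\BV(M)\otimes_\bbR\BBB(M)$, whose differential we denote by $\partial$. We use generating functions. Let $u$ and $v$ be finite sums $\sum_k\theta_k\varphi_k$, with $\varphi_k\in\LLL(M)$ homogeneous and $\theta_k$ independent graded commuting formal parameters of degree $-|\varphi_k|$. The coefficients of such exponentials $e^u$ span the symmetric algebra. The formula
\begin{equation}\label{eqn:star}
e^u\star e^v\,:=\,e^{-\ii\,\omega(u\otimes v)}\,e^{u+v}
\end{equation}
defines a $\BBB(M)$-bilinear product, namely the sum over all contractions by $-\ii\omega$ between the two factors. It is associative because $\omega$ is bilinear.

We have $\partial e^u=\big(\dd u-\tfrac{\ii}{2}\Upsilon(u\otimes u)\big)e^u$. When $\partial$ is applied to \eqref{eqn:star}, the second factor produces the cross term $-\ii\Upsilon(u\otimes v)$. By \eqref{eqn:propagator}, it is cancelled by a term from the first factor. What remains is
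\begin{align}
\partial(e^u\star e^v)\,&=\,\Big(\dd u-\ii\,\omega(\dd u\otimes v)-\tfrac{\ii}{2}\Upsilon(u\otimes u)+\dd v-\ii\,\omega(u\otimes\dd v)-\tfrac{\ii}{2}\Upsilon(v\otimes v)\Big)\,(e^u\star e^v)\nonumber\\
&=\,(\partial e^u)\star e^v+e^u\star(\partial e^v)\quad.
\end{align}
So $\partial$ is a derivation of $\star$. Since $\varphi\star\psi=\varphi\psi-\ii\,\omega(\varphi\otimes\psi)$, the relations \eqref{eqn:CCR} hold for $\star$. The identity on generators therefore extends to a natural morphism of differential graded algebras
\begin{equation}\label{eqn:PBW}
\AAA_\omega(M)~\longrightarrow~\big(\FFF_\BV(M)\otimes_\bbR\BBB(M),\star\big)\quad.
\end{equation}
Choose an ordered homogeneous basis of $\LLL(M)$. The ordered monomials without repeated odd factors span $\AAA_\omega(M)$ over $\BBB(M)\otimes\bbC$. Their images agree with the corresponding commutative monomials up to terms of lower polynomial degree in $\LLL(M)$, so they form a basis. Hence \eqref{eqn:PBW} is an isomorphism.

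The map $x\mapsto x\otimes1$ from $\FFF_\BV(M)$ is a quasi-isomorphism by the K\"unneth formula. It preserves time-ordered products: If $(U_1,\dots,U_n)$ is time-ordered and $x_i\in\FFF_\BV(U_i)$, then all contractions in $x_1\star\dots\star x_n$ vanish because $\omega\vert_\III=0$. Finally, \eqref{eqn:PBW} is compatible with a change of $\BBB$, which proves the last assertion.
\end{proof}

\begin{lem}\label{lem:BVtimeslice}
A free BV theory $\LLL$ satisfies the time-slice axiom if and only if $\FFF_\BV$ does and $1\in\FFF_\BV(M)$ is not a boundary for any $M\in\Loc$.
\end{lem}
\begin{proof}
Suppose that on some spacetime $\Upsilon=\beta\,\dd$ for a pairing $\beta$ of degree $0$. By averaging we may take $\beta$ graded symmetric. Then $\beta(\dd u\otimes u)=\tfrac12\Upsilon(u\otimes u)$, and evaluation on $e^u$ shows that
\begin{equation}\label{eqn:untwist}
\exp(\ii\,\Delta_\beta)\,:\,\FFF_\BV(M)~\longrightarrow~\big(\Sym(\LLL(M)\otimes\bbC),\dd\big)
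\end{equation}
is an isomorphism of complexes that fixes $1$. In particular, $1$ is not a boundary.

If $\LLL$ satisfies the time-slice axiom, then so does $\FFF_\BV$, by the filtration by polynomial degree. On each $M$ we can take $\beta=\Upsilon(\id\otimes\Lambda^+)$, with $\Lambda^+$ from Proposition \ref{prop:timeslice}.

For the converse, let $f:M\to N$ be Cauchy. For cycles $\varphi,\psi\in\LLL(N)$, the boundary of $\varphi\psi$ is $-\ii\,\Upsilon(\varphi\otimes\psi)\,1$, which must therefore be zero. By the K\"unneth formula, $\Upsilon$ vanishes on all cycles of $\LLL(N)\otimes\LLL(N)$, so $\Upsilon=\beta\,\dd$ on $N$ for some $\beta$. Use $\beta$ on $N$ and $\beta\,(f_\ast\otimes f_\ast)$ on $M$. Then \eqref{eqn:untwist} identifies the quasi-isomorphism $\FFF_\BV(f)$ with $\Sym(f_\ast\otimes\bbC)$, which has $f_\ast\otimes\bbC$ as a direct summand.
\end{proof}


\section{\label{sec:AQFT}Existence and uniqueness theorems}
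We first treat arbitrary theories. The proof of the following proposition is given in Appendix \ref{app:technical}. Apart from elementary properties of the relation $\later$, its only geometric input is Proposition \ref{prop:timeordered}.

\begin{propo}\label{prop:unit}
Let $\TT$ be as in {\em (H2)} and $\FFF\in\tPFA^W(\TT)$. Then the unit $\FFF\to\Phi^\ast\Phi_!\FFF$ is an equivalence.
\end{propo}

\begin{theo}\label{thm:comparison}
For every symmetric monoidal $\infty$-category $\TT$, the functor
\begin{equation}
\Phi^\ast\,:\,\AQFT^W(\TT)~\longrightarrow~\tPFA^W(\TT)
\end{equation}
is an equivalence. In particular, every $\Ch_\bbC$-valued tPFA on $\Loc$ that sends Cauchy morphisms to quasi-isomorphisms is weakly equivalent to $\Phi^\ast\AAA$, for a functor $\AAA$ to differential graded algebras that satisfies {\em (i)} and {\em (ii)} of Definition \ref{def:hAQFT}.
\end{theo}
\begin{proof}
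Let first $\TT$ be as in (H2). Since $\Phi$ is the identity on colors and on unary operations, $\Phi^\ast$ detects both equivalences and the time-slice axiom. By Proposition \ref{prop:unit}, the adjunction $\Phi_!\dashv\Phi^\ast$ therefore restricts to the two subcategories, where its unit is an equivalence. By a triangle identity, $\Phi^\ast$ sends the counit to an equivalence, so the counit is an equivalence too.

A general $\TT$ embeds, in a larger universe if necessary, as a full symmetric monoidal subcategory of its presheaves with Day convolution \cite[Corollary 4.8.1.12]{HA}. The first case applies to presheaves. Since $\Phi^\ast$ does not change the values of an algebra, the equivalence restricts to algebras with values in $\TT$. The last assertion follows from (H3).
\end{proof}

We can now prove our main result on free theories, which extends \cite[Theorem 6.19]{BBS}.

\begin{theo}\label{thm:main}
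Let $\LLL$ be a free BV theory on $\Loc$.
\begin{itemize}
\item[a)] The following are equivalent:
\begin{itemize}
\item[(i)] $\LLL$ satisfies the time-slice axiom.
\item[(ii)] $\LLL$ has a retarded and an advanced trivialization on every $M\in\Loc$.
\item[(iii)] There is a homotopy AQFT $\AAA$ on $\Loc$ such that $\Phi^\ast\AAA$ is weakly equivalent to $\FFF_\BV$ and $H_\bullet(\AAA(M))\neq0$ for all $M\in\Loc$.
\end{itemize}
If they hold, then $\AAA^\univ$ is a homotopy AQFT as in (iii).

\item[b)] Let $\Lambda^\pm$ be a $\Loc$-natural compatible pair of trivializations with Poisson structure $\tau$. Then $\CCR(\LLL,\tau)$ is a homotopy AQFT on $\Loc$. If $\widetilde\tau$ comes from a second such pair, there are natural weak equivalences
\begin{equation}\label{eqn:span}
\CCR(\LLL,\tau)~\xleftarrow{~\sim~}~\AAA^\univ~\xrightarrow{~\sim~}~\CCR(\LLL,\widetilde\tau)
\end{equation}
of homotopy AQFTs on $\Loc$. They preserve the involutions and are the identity on $\LLL$.

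\item[c)] If the conditions in a) hold, then the space of pairs consisting of an object $\AAA\in\AQFT^W(\mathcal{D}(\bbC))$ and an equivalence $\Phi^\ast\AAA\simeq\FFF_\BV$ is contractible.
\end{itemize}
\end{theo}
\begin{proof}
{\em Item a):} Conditions (i) and (ii) are equivalent by Proposition \ref{prop:timeslice}. Assume (i). By Example \ref{ex:universal} and Proposition \ref{prop:BV}, $\AAA^\univ$ satisfies Einstein causality and $\Phi^\ast\AAA^\univ$ is weakly equivalent to $\FFF_\BV$. Lemma \ref{lem:BVtimeslice} then gives the time-slice axiom and $H_\bullet(\AAA^\univ(M))\neq 0$.

Assume (iii). Then $\FFF_\BV$ satisfies the time-slice axiom. The unit of the non-zero algebra $H_\bullet(\AAA(M))$ is non-zero, and morphisms of tPFAs preserve units because these are nullary operations. So $1\in\FFF_\BV(M)$ is not a boundary, and Lemma \ref{lem:BVtimeslice} gives (i).
\sk

{\em Item b):} Condition (ii) holds, so $\AAA^\univ$ is a homotopy AQFT. By Examples \ref{ex:scalar} and \ref{ex:universal}, the assignments
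\begin{equation}
\varphi\longmapsto\varphi\quad,\qquad\omega^\univ(w)\longmapsto\tfrac12(r^-+r^+\gamma)(w)
\end{equation}
define a natural morphism $\AAA^\univ\to\CCR(\LLL,\tau)$ of differential graded $\ast$-algebras. By Proposition \ref{prop:BV}, it commutes with the weak equivalences from $\FFF_\BV$, so it is a weak equivalence. Its target thus satisfies the time-slice axiom, and it satisfies Einstein causality by the same proposition. The same applies to $\widetilde\tau$.
\sk

{\em Item c):} This space is the fiber over $\FFF_\BV$ of the equivalence in Theorem \ref{thm:comparison}.
\end{proof}

Linear Yang-Mills theory has a $\Loc$-natural compatible pair by \cite[Propositions 4.13 and 6.7]{BBS}. Item b) therefore rules out the ambiguity described in \cite[Remark 6.21]{BBS}.

\begin{cor}\label{cor:YM}
Up to natural weak equivalence of homotopy AQFTs on $\Loc$, linear quantum Yang-Mills theory $\CCR(\LLL^\YM,\tau^\YM)$ is independent of the $\Loc$-natural compatible pair of retarded/advanced trivializations used to define it.
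\end{cor}

\begin{rem}
Every auxiliary spacetime in our proofs is a region of a spacetime already under consideration. Theorems \ref{thm:comparison} and \ref{thm:main} therefore hold, with the same proofs, on each slice category $\Loc/\overline{M}$ and on each full subcategory of $\Loc$ that is closed under passing to non-empty regions, such as the Ricci-flat spacetimes.
\end{rem}

\begin{rem}
Additivity is a condition on the underlying functor $\Loc\to\TT$, which $\Phi^\ast$ does not change. Theorem \ref{thm:comparison} thus restricts to additive theories, and this gives the $\infty$-categorical version of the theorem of \cite{BPS}. The problem in \cite[Open Problem 5.6]{BCGS} is formulated for different operads, built from relatively compact and Cauchy embeddings only. The regions in Lemma \ref{lem:contractible} are in general of neither kind, and we make no claim about that variant.
\end{rem}

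\begin{rem}
A tPFA carries no involution, so Theorem \ref{thm:main}~c) is a statement about the underlying differential graded algebras. Items a) and b) include the involutions. We do not claim that the time-slice axiom implies the existence of $\Loc$-natural trivializations. The construction of $\AAA^\univ$ makes them unnecessary.
\end{rem}


\appendix

\section{\label{app:technical}Technical details for Proposition \ref{prop:unit}}
Fix $M\in\Loc$ and $\FFF\in\tPFA^W(\TT)$, and let $G:\CC_M\to\TT$ be the diagram in \eqref{eqn:Kan}. We have to show that $G(\id_M)\to\colim G$ is an equivalence. We shall transport this colimit along functors
\begin{equation}
\CC_M~\xleftarrow{~\pi~}~\Seq~\xleftarrow{~\epsilon~}~\EE~\xrightarrow{~\sigma~}~\Tw~\xrightarrow{~s~}~\Ord\quad.
\end{equation}
Here $\Ord$ is the category of the ordered sets $\und{k}=\{1,\dots,k\}$, for $k\geq0$, and weakly monotone maps. The other categories are defined below.

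\subsection{Removing the commutation of causally disjoint regions}
Replacing embeddings by their images, we may describe $\CC_M$, up to equivalence, as follows. An object is a finite family $(U_i)_{i\in I}$ of non-empty regions with an equivalence class of total orders on $I$. We record the class by writing $i\prec j$ if $i<j$ and $U_i\not\perp U_j$. A morphism to $(U'_{i'})_{i'\in I'}$ is a map $p:I\to I'$ such that $U_i\subseteq U'_{p(i)}$ for all $i$ and
\begin{equation}\label{eqn:morphism}
i\prec j\quad\Longrightarrow\quad p(i)\prec p(j)\quad\text{or}\quad\big(p(i)=p(j)\text{ and }U_i\later U_j\big)\quad.
\end{equation}
Indeed, \eqref{eqn:morphism} says that each fiber of $p$ is time-ordered in the order of $I$, and that the resulting lexicographic order is equivalent to the order of $I$.
\sk

Let $V=(V_1,\dots,V_k)\in\Reg^k$, where empty entries are allowed. We call a monotone map $q:\und{k}\to\und{l}$ {\em $V$-ordered} if $V$ is time-ordered on each fiber of $q$. Let $\Seq$ be the category of all such sequences $V$. Its morphisms $V\to V'$ are the $V$-ordered maps $q:\und{k}\to\und{k}'$ with $V_j\subseteq V'_{q(j)}$ for all $j$. Since $\later$ passes to subsets, we have
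\begin{equation}\label{eqn:compose}
q:V\to V'\text{ a morphism and }a\text{ is $V'$-ordered}\quad\Longrightarrow\quad aq\text{ is $V$-ordered}\quad.
\end{equation}
In particular, morphisms compose. Deleting the empty entries of a sequence, and keeping the order of the others, defines a functor $\pi:\Seq\to\CC_M$.

\begin{lem}\label{lem:pi}
The functor $\pi$ is cofinal.
\end{lem}
\begin{proof}
Fix $c=((U_i)_{i\in I},\prec)\in\CC_M$. Call a map $p$ from $I$ to a totally ordered set {\em admissible} if
\begin{equation}\label{eqn:admissible}
i\prec j\quad\Longrightarrow\quad p(i)<p(j)\quad\text{or}\quad\big(p(i)=p(j)\text{ and }U_i\later U_j\big)\quad.
\end{equation}
An object of $c/\pi$ is a pair $(V,p)$ with $p:I\to\und{k}$ admissible and $U_i\subseteq V_{p(i)}$ for all $i$. Let $\Adm$ be the category of admissible maps $p:I\to\und{k}$, where a morphism $p\to p'$ is a monotone map $q$ with $qp=p'$. We show that $c/\pi$ has the homotopy type of $\Adm$, and that $\Adm$ is contractible.
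\sk

For $p\in\Adm$ set $V^p_j:=\hull\big(\bigcup_{p(i)=j}U_i\big)$, so that $(V^p,p)\in c/\pi$. Let $(V',p')\in c/\pi$ and let $q$ be monotone with $qp=p'$. We claim that $q$ is a morphism $V^p\to V'$. The inclusions $V^p_j\subseteq V'_{q(j)}$ are clear. Suppose that $p(i)<p(j)$ and $p'(i)=p'(j)$. Admissibility of $p$ excludes $j\prec i$, so either $U_i\perp U_j$ or $i\prec j$. In both cases $U_i\later U_j$, in the second by admissibility of $p'$. Since $\later$ passes to unions and hulls, $q$ is $V^p$-ordered, which proves the claim. Hence $p\mapsto(V^p,p)$ is left adjoint to the forgetful functor $c/\pi\to\Adm$.
\sk

The surjective admissible maps form a full subcategory $P\subseteq\Adm$, which is a finite poset. Its inclusion has a right adjoint, given by corestriction to the image. It remains to show that $P$ is contractible.

Let $\Omega\subseteq\bbR^I$ be the set of admissible maps $t:I\to\bbR$. By \eqref{eqn:admissible} it is an intersection of open and closed half-spaces, so it is convex. It is non-empty because $\prec$ is contained in a total order. Define $u:\Omega\to P$ by sending $t$ to the surjection $I\to t(I)\cong\und{k}$. For $p\in P$ we have
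\begin{equation}
u^{-1}(P_{\leq p})\,=\,\big\{t\in\Omega~:~t(i)<t(j)\text{ whenever }p(i)<p(j)\big\}\quad.
\end{equation}
This set is open in $\Omega$ and convex, and it contains $p$. By (H4), the nerve of $P$ is weakly equivalent to the contractible space $\Omega$.
\end{proof}

\subsection{Reduction to time-ordered tuples}
Let $\Tw$ be the twisted arrow category of $\Ord$, with the following convention. Its objects are the monotone maps $a:\und{k}\to\und{l}$. A morphism from $a$ to $a':\und{k}'\to\und{l}'$ is a pair of monotone maps $(q:\und{k}\to\und{k}',\,b:\und{l}'\to\und{l})$ with $a=ba'q$.

Let $\EE$ be the category of pairs $(V,a)$, where $V\in\Seq$ and $a$ is $V$-ordered. Its morphisms $(V,a)\to(V',a')$ are the $\Tw$-morphisms $(q,b):a\to a'$ for which $q$ is a morphism $V\to V'$. Denote the two projections by $\epsilon:\EE\to\Seq$ and $\sigma:\EE\to\Tw$.

\begin{lem}\label{lem:E}
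\begin{itemize}
\item[a)] The functor $\epsilon$ is cofinal.
\item[b)] The functor $\sigma$ is an opfibration. Its fiber over $a:\und{k}\to\und{l}$ is the poset $\XX_a:=\prod_{j=1}^l\XX_{|a^{-1}(j)|}\subseteq\Reg^k$. Transport along a morphism $(\id,b):a\to a'$ is the inclusion $\XX_a\subseteq\XX_{a'}$.
\end{itemize}
\end{lem}
\begin{proof}
{\em Item a):} Fix $V\in\Seq$ and let $\EE_V$ be the fiber of $\epsilon$ over $V$. Consider an object $((V',a'),\,q:V\to V')$ of $V/\epsilon$. By \eqref{eqn:compose}, $(V,a'q)$ lies in $\EE_V$. Morphisms from $((V,a),\id)$ to the given object are the maps $b$ with $a=ba'q$, and so are morphisms $(V,a)\to(V,a'q)$ in $\EE_V$. Hence the inclusion $\EE_V\to V/\epsilon$ has a right adjoint. Since $\EE_V$ has the terminal object $(V,\id)$, the category $V/\epsilon$ is contractible.
\sk

{\em Item b):} The description of the fibers is immediate. Given $V\in\XX_a$ and $(q,b):a\to a'$, put
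\begin{equation}
(q_!V)_{j'}\,:=\,\hull\Big(\bigcup_{q(j)=j'}V_j\Big)\quad.
\end{equation}
The fibers of $q$ and of $a'q$ are contained in fibers of $a=ba'q$, so both maps are $V$-ordered. The first fact shows that $q:V\to q_!V$ is a morphism. The second shows that $q_!V\in\XX_{a'}$, because $\later$ passes to unions and hulls.

The lift $(q,b):(V,a)\to(q_!V,a')$ is cocartesian. To see this, let $(q',b'):a'\to a''$ and $V''\in\XX_{a''}$ be such that $q'q$ is a morphism $V\to V''$. Then $(q_!V)_{j'}\subseteq V''_{q'(j')}$ by minimality of the hull. Moreover, $q'$ is $q_!V$-ordered because its fibers are contained in fibers of $a'$. So $(q',b')$ is a morphism $(q_!V,a')\to(V'',a'')$, and it is the only possible factorization since $\sigma$ is faithful. Finally, $q_!V=V$ for $q=\id$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unit}]
Let $H:\Tw\to\TT$ be the left Kan extension of $G\pi\epsilon$ along $\sigma$. By (H1) and Lemmas \ref{lem:pi} and \ref{lem:E},
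\begin{equation}\label{eqn:H}
\colim_{\CC_M}G\,\simeq\,\colim_{\EE}G\pi\epsilon\,\simeq\,\colim_{\Tw}H\quad,\qquad H(a)\,\simeq\,\colim_{\XX_a}G\pi\quad.
\end{equation}
On the subcategory $\Reg^k\subseteq\Seq$ of morphisms with $q=\id$, the functor $G\pi$ is $V\mapsto\bigotimes_{V_j\neq\emptyset}\FFF(V_j)$. It sends tuples of Cauchy inclusions to equivalences, by the time-slice axiom for $\FFF$. Proposition \ref{prop:timeordered} shows that the canonical map $H(a)\to G\pi(M,\dots,M)$ is an equivalence for every $a$. These maps are compatible with the inclusions $\XX_a\subseteq\XX_{a'}$. Hence $H$ sends every morphism of the form $(\id,b)$ to an equivalence.

The source functor $s:\Tw\to\Ord$ has the left adjoint $\iota:\und{k}\mapsto(\und{k}\to\und{1})$, so $s$ is cofinal. The components of the counit $\iota s\to\id$ have the form $(\id,b)$, so $H\iota s\to H$ is an equivalence. Since $\und{1}$ is terminal in $\Ord$, we obtain
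\begin{equation}
\colim_{\Tw}H\,\simeq\,\colim_{\Tw}H\iota s\,\simeq\,\colim_{\Ord}H\iota\,\simeq\,H(\id_{\und{1}})\quad.
\end{equation}
The counit at $\id_{\und{1}}$ is the identity, so this equivalence is inverse to the canonical map $H(\id_{\und{1}})\to\colim H$. Finally, the fiber of $\sigma$ over $\id_{\und{1}}$ is $\Reg$, and $\pi\epsilon$ sends its terminal object $M$ to $\id_M\in\CC_M$. Together with \eqref{eqn:H}, this shows that the canonical map $\FFF(M)=G(\id_M)\to\colim G$ is an equivalence. By (H2), this map is the component at $M$ of the unit.
\end{proof}


\end{document}
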